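\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\stepcounter{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lev}{Lev}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\bM{\mathbf{M}}
\def\bR{\mathbf{R}}
\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\eps{\epsilon}
\def\tU{\widetilde{U}}

\title[Logarithmic 1-forms and support loci via Morse theory]{Logarithmic 1-forms and cohomology support loci via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Budur, Wang and Yoon bounds from below the dimension of the zero locus of a logarithmic 1-form tangent to a cohomology support locus of a smooth quasi-projective variety. We prove it by applying the Andreotti--Frankel index estimate to an explicit exhaustion function on an infinite cyclic cover. Elementary Morse theory takes the place of the logarithmic connections, derived direct images, jump ideals and Koszul complexes of the original argument.
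\end{abstract}

\maketitle

\section*{}

The purpose of this note is to give a simple proof of the main theorem of Budur--Wang--Yoon \cite{BWY}, according to which the cohomology of rank one local systems forces logarithmic 1-forms to have zeros.

Fix a connected smooth complex projective variety $X$ of dimension $n$ and a simple normal crossing divisor $D=\bigcup_jD_j$ on it, and put $U=X\setminus D$. Each point $\rho$ of the algebraic group $\bM_B(U)=\Hom(\pi_1(U),\C^*)$ is the monodromy of a rank one local system $L_\rho$, and the $k$-th cohomology support locus is
$$
\bV^k=\{\rho\in\bM_B(U)\mid H^k(U,L_\rho)\ne0\}.
$$
Translating the tangent cone of $\bV^k$ at $\rho$ to the identity gives a subset $\rho^{-1}TC_\rho(\bV^k)$ of the Lie algebra $H^1(U,\C)$. With $\rho$ running over the torsion characters, set
$$
\bR^i=\bigcup_{\rho,\ k\le i}\rho^{-1}TC_\rho(\bV^k),\qquad
\bR_i=\bigcup_{\rho,\ k\ge i}\rho^{-1}TC_\rho(\bV^k).
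$$
For $w$ in $\bW=H^0(X,\Omega^1_X(\log D))$, let $Z(w)\subset X$ be the zero locus of $w$ as a section of the vector bundle $\Omega^1_X(\log D)$. We give the empty set infinite codimension, and set
$$
\bW^i=\{w\in\bW\mid\codim_XZ(w)\le i\}.
$$

We use two background facts, neither of which concerns zeros of forms.
\begin{enumerate}
\item[(A)] Each $\bV^k$ is a finite union of torsion translates of subtori \cite[Theorem 1.1]{BW}.
\item[(B)] The forms in $\bW$ are closed, $w\mapsto[w]$ identifies $\bW$ with $F^1H^1(U,\C)$, and the only possible Hodge types in $H^1(U,\C)$ are $(1,0)$, $(0,1)$, $(1,1)$ \cite[\S3.2]{De}. Thus $H^1(U,\C)=\bW+\overline{\bW}$, and every real class equals $[\alpha+\bar\alpha]$ for some $\alpha\in\bW$.
\end{enumerate}
Both (A) and this description of $H^1(U,\C)$ also belong to the setting of \cite{BWY}.

\begin{theorem}[Budur--Wang--Yoon]\label{thmMain}
For every $i$,
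$$
(\bR^i\cup\bR_{2n-i})\cap\bW\subset\bW^i.
$$
\end{theorem}

The case $D=\emptyset$ goes back to Green--Lazarsfeld \cite{GL}. Dimca \cite[Theorem 6.1]{Di} treated forms of pure Hodge type at the trivial character. The only earlier proof of the full statement known to us is that of \cite{BWY}. After using (A), it passes to the logarithmic de Rham complex of a Deligne extension and degenerates this to a Koszul complex. It relies on Deligne's comparison theorem, coherence and base change for derived direct images, cohomology jump ideals, and the depth criterion for exactness of Koszul complexes.

Here we replace all of these steps by a look at the critical points of one function, a smoothing of
$$
\psi+|f|
$$
on an infinite cyclic cover of $U$. The function $\psi$ exhausts $U$ and grows logarithmically along $D$, and $df$ is close to the real part of a large multiple of $w$. Outside a compact set, the critical points lie near $Z(w)$. Since $f$ is pluriharmonic, their indices are controlled by the Levi form of $\psi$ alone. Near a subvariety of codimension $>i$, that form can be given $i+1$ eigenvalues of whichever sign we like. So the singularities of $Z(w)$ play no role, and the two ranges of degrees in the theorem differ only by a sign.

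The closest work in method is that of Liu--Maxim--Wang \cite{LMW}. For smooth closed subvarieties of semi-abelian varieties, they deduce generic vanishing from finiteness properties of infinite cyclic covers. They use Palais--Smale theory and generic invariant forms, whose zeros are nondegenerate. Primitives of holomorphic 1-forms were used for related purposes in \cite{Si} and \cite{KP}. Several of our steps are classical: the index estimate comes from Andreotti--Frankel \cite{AF}, partially positive Levi forms are used in the manner of Barth \cite{Ba} and Sommese \cite{So}, the rational approximation is Tischler's \cite{Ti}, and the passage from a cyclic cover to its base follows Milnor \cite{Mi2}. What we add is the choice of exhaustion function, which handles an arbitrary $Z(w)$ and the boundary $D$ together.

\section{Proof of Theorem \ref{thmMain}}

We derive the theorem from a topological statement. Homomorphisms $\pi_1(U)\to\Z$ are regarded as elements of $H^1(U,\C)$.

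\begin{theorem}\label{thmCover}
Let $w\in\bW$ satisfy $\codim_XZ(w)>i\ge0$, and let $k\le i$ or $k\ge2n-i$. Let $E\subset H^1(U,\C)$ be a linear subspace defined over $\Q$ with $[w]\in E$. Then $E$ contains a surjection $\nu:\pi_1(U)\to\Z$ whose infinite cyclic cover $\tU$ has the homotopy type of a CW complex with finitely many $k$-cells.
\end{theorem}

To see that this implies Theorem \ref{thmMain}, suppose that $w\in\bW\setminus\bW^i$ and $[w]\in\rho^{-1}TC_\rho(\bV^k)$, with $k\le i$ or $k\ge 2n-i$. Then $0\le k\le 2n$, so $i\ge0$. By (A), $[w]$ lies in the Lie algebra $E$ of a subtorus $S$ with $\rho S\subset\bV^k$. As $E$ is defined over $\Q$, we can take $\nu\in E$ as in Theorem \ref{thmCover}. Then $\lambda^\nu\in S$, and so $\rho\lambda^\nu\in\bV^k$, for every $\lambda\in\C^*$.

Replace $U$ by a homotopy equivalent finite CW complex, and let $C_\bullet$ be the cellular chain complex of its cyclic cover with coefficients in the pull-back of $L_\rho^\vee$. It consists of finite free $\C[t^{\pm1}]$-modules, where $t$ generates the deck group. For the appropriate generator $t$, its specialization at $t=\lambda$ computes the dual of $H^\bullet(U,L_{\rho\lambda^\nu})$. By Theorem \ref{thmCover}, $H_k(C_\bullet)$ is finite-dimensional over $\C$, so $C_\bullet\otimes_{\C[t^{\pm1}]}\C(t)$ is exact in degree $k$. A general specialization preserves the ranks of the differentials. Hence $\rho\lambda^\nu\notin\bV^k$ for general $\lambda$, a contradiction.

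\medskip

It remains to prove Theorem \ref{thmCover}. Put $\eps=-1$ if $k\le i$, and $\eps=1$ otherwise. An \emph{exhaustion} is a smooth real function that is proper and bounded below. The Levi form of a smooth real function $g$ is the Hermitian form $\Lev(g)=(\partial^2g/\partial x_a\partial\bar x_b)$. Call $g$ \emph{good} at a point if $\eps\Lev(g)$ is positive definite on a complex subspace of dimension $>i$ of the tangent space there.

\begin{lemma}\label{lemIndex}
On a complex $n$-manifold, a nondegenerate critical point of $g$ at which $g$ is good does not have index $k$.
\end{lemma}

\begin{proof}
Let $H$ be the real Hessian and $J$ the complex structure, so that $H(v)+H(Jv)=4\Lev(g)(v)$. If the index is $k$, then $\eps H$ is negative definite on a real subspace $P$ of codimension $\le i$. Then $\eps\Lev(g)$ is negative definite on $P\cap JP$, a complex subspace of complex codimension $\le i$. So $g$ is not good at this point.
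\end{proof}

The hypothesis on the codimension of $Z(w)$ is used to find a function that is good near $Z(w)$.

\begin{lemma}\label{lemPsi}
There are an exhaustion $\psi$ of $U$ and an open neighborhood $N$ of $Z(w)$ in $X$ such that:

(i) $\partial\psi$ extends to a $C^\infty$ section of $\Omega^1_X(\log D)$ with residue $-1$ along every $D_j$;

(ii) $\psi$ is good at every point of $N\cap U$.
\end{lemma}

\begin{proof}
Give $\mathcal O_X(D)$ a Hermitian metric, let $\sigma$ be a section with divisor $D$, and put $\psi_0=-\log\|\sigma\|^2$. In coordinates where $D=\{x_1\cdots x_r=0\}$, the function $\psi_0$ is $-\sum_{a\le r}\log|x_a|^2$ plus a smooth function. Hence $\Lev(\psi_0)$ extends smoothly to $X$, and the sum of $\psi_0$ and any smooth real function on $X$ is an exhaustion satisfying (i). If $Z(w)=\emptyset$, take $\psi=\psi_0$ and $N=\emptyset$.

Otherwise $0\le\dim Z(w)<n-i$. Embed $X$ in a projective space with general homogeneous coordinates $z_1,\dots,z_m$. Then $z_1,\dots,z_{n-i}$ have no common zero on $Z(w)$, nor on the closure $\overline N$ of a small neighborhood $N$. Let $h$ be a smooth real function on $X$ which near $\overline N$ equals
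$$
\frac{|z_1|^2+\dots+|z_m|^2}{|z_1|^2+\dots+|z_{n-i}|^2}.
$$
The fibers of the linear projection $\pi=[z_1:\dots:z_{n-i}]$ to $\PP^{n-i-1}$ are affine spaces, on which this quotient is $1+|u|^2$ in suitable affine coordinates $u$. So for $x\in\overline N$, the form $\Lev(h)$ is positive definite on $K_x=T_xX\cap\ker d\pi_x$, and $\dim K_x\ge i+1$. The unit vectors of all these $K_x$ form a compact set. Therefore $\psi=\psi_0+\eps Ah$ satisfies (ii) for a large constant $A$.
\end{proof}

Next we rotate, stretch and perturb $w$. Zeros are still those of sections of $\Omega^1_X(\log D)$.

\begin{lemma}\label{lemAlpha}
There is $\alpha\in\bW$ such that:

(a) $\partial\psi+s\alpha$ has no zero on $D$, for every $s\in[-1,1]$;

(b) $\partial\psi+\alpha$ and $\partial\psi-\alpha$ have no zero on $X\setminus N$;

(c) $[\alpha+\bar\alpha]$ is a nonzero rational class in $E$.
\end{lemma}

\begin{proof}
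The residue of $w$ along $D_j$ is a holomorphic function on $D_j$, hence a constant $a_j$. Fix the argument of $c\in\C^*$ so that no nonzero $ca_j$ is real. For real $s$, the residues $sca_j-1$ of $\partial\psi+scw$ are then nonzero, so $cw$ satisfies (a). It satisfies (b) for large $|c|$, because $w$ has no zero on the compact set $X\setminus N$. By compactness, (a) and (b) hold on an open neighborhood of $cw$ in $\bW$.

The real linear map $\bW\to H^1(U,\R)$, $\alpha\mapsto[\alpha+\bar\alpha]$, is surjective by (B), hence open. It sends $cw$ into $E\cap H^1(U,\R)$. The nonzero rational classes are dense in this space, since $E$ is defined over $\Q$ and contains $[w]\ne0$. So the image of our neighborhood contains one of them.
\end{proof}

Let $\nu\in E$ be a primitive integral class proportional to $[\alpha+\bar\alpha]$. On its cyclic cover $\tU$, with pull-backs omitted from the notation, $\alpha+\bar\alpha=df$ for a real function $f$. Since $\partial f=\alpha$ is holomorphic, $\Lev(f)=0$. A generator of the deck group adds a nonzero constant to $f$, so the map $(\psi,f):\tU\to\R^2$ is proper.

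Choose a smooth $\chi:\R\to[0,\infty)$ with $|\chi'|\le1$ and $\chi(y)=|y|$ for $|y|\ge1$. Then
$$
\Phi=\psi+\chi(f)
$$
is an exhaustion of $\tU$, and $\partial\Phi=\partial\psi+\chi'(f)\alpha$. By (a), the zeros of all the sections $\partial\psi+s\alpha$ with $s\in[-1,1]$ form a compact subset of $U$. Hence there is a constant $M$ such that $\psi<M$ at all critical points of $\Phi$. Consider the relatively compact open set
$$
B=\{\psi<M,\ |f|<2\}\subset\tU.
$$
A critical point outside $B$ has $|f|\ge2$, so $\Phi=\psi\pm f$ near it. It therefore lies over $N$, by (b), and $\Lev(\Phi)=\Lev(\psi)$ there. By Lemma \ref{lemPsi} (ii), the function $g=\Phi$ has the following property:
\begin{equation}\label{eqStar}
\text{at each point of $\tU\setminus B$, either $dg\ne0$ or $g$ is good.}\tag{$*$}
\end{equation}

Since $\tU\setminus B$ is closed, \eqref{eqStar} and the inequality $|g-\Phi|<1$ say that the 2-jet of $g$ takes values in a certain open subset of the jet space. They thus define a neighborhood of $\Phi$ in the strong Whitney topology. Morse functions are dense in that topology \cite[Chapter 6, Theorem 1.2]{Hi}, so some Morse function $g$ satisfies both conditions. It is an exhaustion. By Lemma \ref{lemIndex}, its critical points of index $k$ lie in the relatively compact set $B$, so there are finitely many. Finally, a manifold with a Morse exhaustion has the homotopy type of a CW complex with one $k$-cell for each critical point of index $k$ \cite[Theorem 3.5]{Mi1}. Theorems \ref{thmCover} and \ref{thmMain} are proved.\qed

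\begin{rmk}
No coefficients appear in Theorem \ref{thmCover}. It therefore also shows that $H_k(\tU,\Z)$ is finitely generated, and that $H_k(\tU,L)$ is finite-dimensional for every local system $L$ of finite rank over any field.
\end{rmk}

\end{document}
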